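\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{step}{Step}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\classes}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}

\title{A Simple Linear-Time $3/2$-Approximation\\
for Scheduling with Many Shared Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many shared resources scheduling, the jobs are partitioned into classes, and
two jobs of one class may never run simultaneously. The aim is a schedule of
minimum makespan on $m$ identical machines. Deppert, Jansen, Maack, Pukrop, and
Rau gave a $3/2$-approximation that takes time $\Oh(n+m\log m)$ for $n$ jobs and
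rests on an extensive case analysis. We give a short, self-contained proof of
their theorem. Our algorithm cuts each class into two blocks, distributes the
blocks that exceed half of a lower bound, and adds everything else in one greedy
pass. It runs in time $\Oh(n)$.
\end{abstract}

\section{Introduction}

An instance of \emph{many shared resources scheduling} (MSRS) consists of $m$
identical machines, a set $\jobs$ of $n$ jobs with integer sizes $p_j\ge0$, and
a partition $\classes$ of $\jobs$ into non-empty \emph{classes}. The jobs of a
class compete for one exclusive resource. A schedule gives each job $j$ a
machine and an integer starting time $t(j)\ge0$. It is \emph{feasible} if
\begin{equation}\label{eq:feasible}
  t(j)+p_j\le t(j') \qquad\text{or}\qquad t(j')+p_{j'}\le t(j)
\end{equation}
for all distinct jobs $j,j'$ that share a machine or a class. We write $\opt$
for the minimum of the makespan $\max_j (t(j)+p_j)$ over all feasible schedules.

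\paragraph{State of the Art and Motivation.}
MSRS goes back to Hebrard et al.~\cite{Hebrard}, who met it in the planning of
satellite downloads and obtained the ratio $2m/(m+1)$.
Strusevich~\cite{Strusevich} reached the same ratio by treating each class as a
single job, and the ratio $6/5$ on two machines. Deppert et al.~\cite{DJMPR}
improved the ratio for general $m$, first to $5/3$ in linear time and then to
$3/2$ in time $\Oh(n+m\log m)$.

The passage from $5/3$ to $3/2$ takes considerable work in~\cite{DJMPR}. After a
binary search for a lower bound, a ten-step algorithm removes combinations of
classes of various types, and it calls a seven-step algorithm once the largest
jobs are gone. Several of these steps branch further, and each is verified
separately. We are not aware of a shorter proof of the ratio $3/2$.

\paragraph{Results.}
In Section~\ref{sec:32} we reprove the $3/2$-approximation theorem
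of~\cite[Section~3]{DJMPR} and lower the running time to $\Oh(n)$. The only
outside result used is linear-time selection.

Several ingredients are due to Deppert et al.: cutting a class greedily into two
parts, running the parts at opposite ends of the schedule, giving a class with a
large job its own machine, joining two large parts on one machine, and counting
the load in the middle half of an optimal schedule. Lemmas~\ref{lem:split}
and~\ref{lem:bound} are variants of their splitting and counting lemmas, and we
prove both in full. The simplification comes from three changes.
\begin{itemize}
\item We join large parts in pairs \emph{only as far as the number of machines
  forces us to}. If there is a pair at all, then every machine is more than half
  full. The leftovers of the pairs therefore stay close to the ends of the
  schedule, and no partner classes have to be found for them.
\item The greedy pass places the \emph{smaller} part of each class first, always
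  on the same side. This prevents conflicts on machines that start out empty, so
  the last few classes need no special treatment.
\item The classes are cut \emph{before} the lower bound is known. The bound can
  then be computed by one selection instead of a search.
\end{itemize}

\paragraph{Further Related Work.}
Continuing a class from the end of one machine at the beginning of the next is
the idea of McNaughton's wrap-around rule for preemptive
scheduling~\cite{McNaughton}. D\'osa et al.~\cite{Dosa} gave an approximation
scheme for MSRS with constant $m$. The paper~\cite{DJMPR} also contains
approximation schemes, for constant $m$ or with additional machines, and a
hardness result for jobs that need several resources. Those results are
independent of the $3/2$-approximation, and we do not revisit them. For
pseudocode and implementations of earlier MSRS algorithms, see Kihl et
al.~\cite{Kihl}.

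\paragraph{Preliminaries.}
The size of a set $X$ of jobs is $p(X)=\sum_{j\in X}p_j$. The \emph{load} of a
machine is the total size of the jobs assigned to it so far. A \emph{block} is a
possibly empty subset of a class whose jobs are run back to back on one machine.
Running times count arithmetic operations and comparisons. By Blum et
al.~\cite{Blum}, the $i$-th largest of $N$ numbers can be found in time
$\Oh(N)$ for any $i$.

Neither a machine nor a class can run two jobs at once, which gives the usual
bounds.

\begin{note}\label{note:trivial}
We have $p(\jobs)\le m\cdot\opt$, and $p(c)\le\opt$ for every $c\in\classes$.
\end{note}

If $|\classes|\le m$, then one machine per class is optimal, and if
$p(\jobs)=0$, then all jobs can start at time $0$. From now on, let
$m<|\classes|\le n$ and $p(\jobs)>0$.

\section{A 3/2-approximation}\label{sec:32}

We first cut the classes, then derive a lower bound $T\le\opt$ from the pieces,
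and finally build a schedule of makespan at most $\frac32T$.

\begin{theorem}\label{thm:main}
For every instance of MSRS, a feasible schedule of makespan at most
$\frac32\opt$ can be computed in time $\Oh(n)$.
\end{theorem}

\begin{lemma}\label{lem:split}
In time $\Oh(|c|)$, any class $c$ can be partitioned into a \emph{head} $\hat c$
and a possibly empty \emph{tail} $\check c$ with $p(\check c)\le p(\hat c)$,
such that $\hat c$ is a single job or $p(\hat c)\le\frac23p(c)$.
\end{lemma}

\begin{proof}
Let $X$ consist of a largest job of $c$, and add further jobs of $c$ while
$p(X)<\frac13p(c)$. Afterwards, $p(c\setminus X)\le\frac23p(c)$. If any job was
added, then all jobs of $c$ are smaller than $\frac13p(c)$, so
$p(X)<\frac23p(c)$. Take the larger of $X$ and $c\setminus X$ as the head.
\end{proof}

Fix such a partition of every class. For $\lambda>0$, let
\[
  \CL(\lambda)=\{c\in\classes : p(\hat c)>\tfrac12\lambda\}
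  \qquad\text{and}\qquad
  \CH(\lambda)=\{c\in\classes : p(\hat c)>\tfrac34\lambda\}
  \subseteq\CL(\lambda).
\]

\begin{lemma}\label{lem:bound}
In time $\Oh(n)$, one can compute a number $T\le\opt$ with
\[
  p(\jobs)\le mT,\qquad \max_{c\in\classes}p(c)\le T,\qquad
  |\CL(T)|+|\CH(T)|\le 2m .
\]
\end{lemma}

\begin{proof}
List the two numbers $2p(\hat c)$ and $\frac43p(\hat c)$ for every class $c$,
and select the $(2m+1)$-st largest entry $\tau$ of this list. Exactly
$|\CL(\lambda)|+|\CH(\lambda)|$ entries exceed $\lambda$, so this sum is at most
$2m$ if and only if $\lambda\ge\tau$. Hence
\[
  T=\max\Bigl\{\tfrac1m p(\jobs),\ \max_{c\in\classes}p(c),\ \tau\Bigr\}
\]
satisfies the three inequalities. By Note~\ref{note:trivial}, it remains to show
that $\tau\le\opt$.

Scale so that $\opt=1$. We measure how long a class $c\in\CL(1)$ is processed
within the window $W=[\frac14,\frac34]$ of an optimal schedule. If $\hat c$ is a
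single job, then it is longer than $\frac12$ and so covers $[\frac14,\frac12]$
or $[\frac12,\frac34]$. If moreover $c\in\CH(1)$, it covers all of $W$. If
$\hat c$ is not a single job, then $\frac12<p(\hat c)\le\frac23p(c)\le\frac23$,
so $c\notin\CH(1)$ and $p(c)>\frac34$. The class runs for at most $\frac12$
outside $W$, and thus for at least $\frac14$ inside.

So every class in $\CL(1)$ spends at least $\frac14$ in $W$, and every class in
$\CH(1)$ a further $\frac14$. The machines offer a total time of $m/2$ in $W$.
Therefore $|\CL(1)|+|\CH(1)|\le2m$, that is, $\tau\le1$.
\end{proof}

From here on, scale so that $T=1$ and write $\CL=\CL(1)$ and $\CH=\CH(1)$. We
allow fractional starting times and round them at the very end. Let
\[
  k=\max\{0,\,|\CL|-m\}.
\]
The inequality $|\CL|+|\CH|\le2m$ says that $2(|\CL|-m)\le|\CL|-|\CH|$. Hence
$\CL\setminus\CH$ contains at least $2k$ classes.

\paragraph{Algorithm: \texttt{Pair\_and\_Fill}.}
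Each machine has a \emph{free interval}, initially $[0,\frac32]$. To
\emph{place} a block \emph{left} or \emph{right} on a machine is to schedule it
at that end of the free interval, which shrinks accordingly.
Figure~\ref{fig:example} shows an example.

\begin{step}[Pair]\label{step:pair}
Form $k$ disjoint pairs of classes from $\CL\setminus\CH$. Give each pair its
own machine, and place one of its two heads left and the other right. Assign
each unpaired class of $\CL$ entirely to a machine of its own. Such a class is
the \emph{resident} of its machine. It counts toward the load but is not placed
yet.
\end{step}

\begin{step}[Fill]\label{step:fill}
Place the following blocks one at a time, each on the \emph{current machine},
which is the lowest-numbered machine whose load is at most $1$ at that moment.
\begin{enumerate}
\item[(a)] For each paired class, place its tail on the side opposite to that of
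  its head.
\item[(b)] For each class outside $\CL$ in turn, place its tail right and then
  its head left.
\end{enumerate}
\end{step}

\begin{step}\label{step:resident}
Run each resident as one block in the free interval of its machine.
\end{step}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.38cm,y=0.8cm]
  \newcommand{\blk}[5]{%
    \draw[fill=#4] (#2,#1) rectangle (#3,#1+0.8) node[pos=.5] {$#5$};}
  \foreach \y/\i in {2/1,1/2,0/3}{
    \draw[gray] (0,\y) rectangle (30,\y+0.8);
    \node[left] at (0,\y+0.4) {machine $\i$};}
  \blk{2}{0}{11}{black!15}{\hat a}
  \blk{2}{19}{30}{black!15}{\hat b}
  \blk{1}{0}{2}{orange!45}{\check b}
  \blk{1}{2}{18}{black!15}{c}
  \blk{1}{25}{28}{orange!45}{\check e}
  \blk{1}{28}{30}{orange!45}{\check a}
  \blk{0}{0}{4}{orange!45}{\hat e}
  \blk{0}{4}{15}{black!15}{d}
  \draw (0,0) -- (0,-0.15) node[below] {$0$};
  \draw (10,0) -- (10,-0.15) node[below] {$\frac12T$};
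  \draw (20,0) -- (20,-0.15) node[below] {$T$};
  \draw (30,0) -- (30,-0.15) node[below] {$\frac32T$};
\end{tikzpicture}
\caption{Classes with job sizes $a=(11,2)$, $b=(11,2)$, $c=(16)$, $d=(11)$, and
$e=(4,3)$ on three machines, so $T=20$ and $k=1$. The classes $a,b$ are paired,
and $c,d$ are residents. Step~\ref{step:fill} places
$\check a,\check b,\check e,\hat e$ in this order.}
\label{fig:example}
\end{figure}

\paragraph{Algorithm Correctness.}
We check the machines first and the classes second.

\begin{lemma}\label{lem:correct}
The algorithm schedules all jobs within $[0,\frac32]$, and no two jobs of the
same machine or the same class overlap.
\end{lemma}

\begin{proof}
\emph{Machines.}
Step~\ref{step:pair} uses $|\CL|-k=\min\{|\CL|,m\}$ machines. In particular, it
uses all machines if $k>0$. The machine of a pair has load in $(1,\frac32]$ and
is therefore never current. A resident has size in $(\frac12,1]$.

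In Step~\ref{step:fill}, a current machine always exists because
$p(\jobs)\le m$, and its number never decreases because loads only grow. Each
block of this step is a tail, or the head of a class outside $\CL$, and so has
size at most $\frac12$. Thus no load ever exceeds $\frac32$. Consequently every
block, and finally every resident, fits into the free interval of its machine.

\medskip
\emph{Classes.}
Only a class $c$ whose head and tail lie on different machines can have a
conflict. One of its blocks was placed left and the other right. Define the
\emph{offset} of a block as the total size placed earlier on the same side of
the same machine. This is its distance from that end of $[0,\frac32]$. Since
$p(c)\le1$, the left block of $c$ ends no later than the right one starts,
provided that the two offsets sum to at most $\frac12$. We bound them
separately.

\emph{The head has offset $0$.} This is clear if $c$ is paired. Otherwise, the
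current machine changed between the consecutive placements of $\check c$ and
$\hat c$, so $\hat c$ is the first block placed on its machine.

\emph{The tail has offset at most $\frac12$.} Just before $\check c$ is placed,
its machine has load at most $1$. If this machine has a resident, then the
resident accounts for more than $\frac12$ of the load, and we are done.
Otherwise, the machine was not used in Step~\ref{step:pair}. Then $k=0$, so all
blocks on the machine come from Step~\ref{step:fill}(b). Each earlier block on
its right side is thus a tail. The matching head is at least as large, and it
went to the left side of the same machine, since that machine is still current.
Hence at most half of the load lies on the right, where $\check c$ is placed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Undo the scaling. By Lemmas~\ref{lem:bound} and~\ref{lem:correct}, the schedule
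satisfies~\eqref{eq:feasible} and has makespan at most
$\frac32T\le\frac32\opt$. Round every starting time down. This does not increase
the makespan, and it preserves~\eqref{eq:feasible} because the sizes are
integers.

Cutting the classes and computing $T$ take time $\Oh(n)$. The algorithm then
handles at most two blocks per class, and the current machine is tracked by a
pointer that advances at most $m<n$ times. The total time is $\Oh(n)$.
\end{proof}

\section{Conclusion}

One pairing step and one greedy pass suffice to approximate MSRS within $3/2$,
in the same linear time as the $5/3$-approximation of~\cite{DJMPR}. The factor
cannot be improved relative to our bound $T$: for $m\ge3$ and $m+1$ classes of
one unit job each, we have $T=\frac43$ and $\opt=2$. It would be interesting to
know whether a stronger lower bound, perhaps with three blocks per class, gives
a better ratio by a similarly short argument.

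\end{document}
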